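\documentclass[a4paper]{amsart}
\usepackage{fullpage,amssymb,mathtools,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GEM}{\mathrm{GEM}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\cost}{cost}
\begin{document}
\title{Omitted primes in generalised Euclid--Mullin sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Booker and Simon showed, under the Extended Riemann Hypothesis, that the
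second Euclid--Mullin sequence generated by $\Phi_m(cx)$ omits infinitely
many primes $\equiv1\pmod{m}$. We prove this unconditionally for every
$m$, and for every generating polynomial with a root whose field contains
the $m$th roots of unity. This settles their conjecture on omitted primes
for $m\le2$ and, under Schinzel's Hypothesis~H, for the class $1\bmod m$
in general. For $\Phi_m(cx)$ with $m\ge3$ we show unconditionally that more
than $X^{3/20}$ primes $\equiv1\pmod m$ up to $X$ are omitted once $X$ is
large, and that membership of the sequence is decidable. The main tools are
Gallagher's larger sieve and linear forms in logarithms.
\end{abstract}

\maketitle

\section{Introduction}
Mullin's second sequence \cite{Mullin} starts at $2$, and each later term
is the largest prime factor of one plus the product of its predecessors.
Mullin wanted to know whether all primes occur and, failing that, whether
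the set of terms is recursive. Cox and van der Poorten \cite{CvdP} found
primes that do not occur, and Booker \cite{Booker} proved that there are
infinitely many; see \cite{PT} for an elementary proof. Booker's theorem
gives $\gg\log\log X$ omitted primes up to $X$, and he observed that the
Generalised Riemann Hypothesis would give $\gg\sqrt{X}/\log X$.

Booker and Simon \cite{BS} carried the construction over to residue classes,
as follows.
\begin{definition}
For coprime $a,m$, let $\GEM(a,m)$ be the set of $f\in\Z[x]$ with $f(1)\ne0$
that have the following property: whenever $n\in\N$ is coprime to $f(0)$ and
congruent modulo $m$ to a power of $a$, some prime $p\equiv a\pmod m$
divides $f(n)$ but not $f(0)$. For such $f$, the sequence
$\GEM_2(f;a,m)=(p_n)_{n\ge1}$ is obtained by taking for $p_n$ the largest
prime $\equiv a\pmod m$ that divides $f(p_1\cdots p_{n-1})$ but not $f(0)$.
\end{definition}
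Note that $f$ is non-constant and $f(0)\ne0$. The congruence
$f(p_1\cdots p_{n-1})\equiv f(0)\pmod{p_1\cdots p_{n-1}}$ shows that the
values $f(p_1\cdots p_{n-1})$ are non-zero and that the $p_n$ are distinct.

\begin{conjecture}[{\cite[Conjecture~1.3(ii)]{BS}}]\label{conj}
If $a^2\equiv1\pmod m$ and $f\in\GEM(a,m)$, then infinitely many primes
$\equiv a\pmod m$ are missing from $\GEM_2(f;a,m)$.
\end{conjecture}

Assuming the Extended Riemann Hypothesis (ERH), Booker and Simon proved this
for $a=1$ in two situations: for all $f$ when $m\le2$, and for
$f=\Phi_m(cx)$ when $m$ is arbitrary \cite[Theorems~1.4 and 1.6]{BS}. They
could dispense with ERH for $m\le2$ outside an infinite family of powers of
linear polynomials, and for $\Phi_m(cx)$ with $2\le\varphi(m)\le6$
\cite[Theorems~1.4 and 1.7]{BS}.

Write $\zeta_m=e^{2\pi i/m}$, and call an algebraic number $\theta$
\emph{$m$-cyclotomic} if $\zeta_m\in\Q(\theta)$. This is automatic for
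$m\le2$, and it holds for the roots of $\Phi_m(cx)$. Our first result
therefore contains all of the theorems just quoted, with no hypothesis.
\begin{theorem}\label{thm:infinite}
Let $m\in\N$, and suppose that $f\in\GEM(1,m)$ has an $m$-cyclotomic root.
Then $\GEM_2(f;1,m)$ omits infinitely many primes $\equiv1\pmod m$.
If $f$ has two distinct $m$-cyclotomic roots, as it must when $m\ge3$, then
the set of terms of $\GEM_2(f;1,m)$ is recursive.
\end{theorem}
\noindent
The condition on $f$ should be no restriction at all:
\begin{theorem}\label{thm:H}
Under Schinzel's Hypothesis H, every $f\in\GEM(1,m)$ has an $m$-cyclotomic
root, and so Conjecture~\ref{conj} holds for $a=1$ and all $m$.
\end{theorem}

Next we count the omitted primes. Given $f\in\GEM(1,m)$, put
\[
E(X)=\#\{q\le X: q\text{ prime},\ q\equiv1\ (\mathrm{mod}\ m),\
q\text{ does not occur in }\GEM_2(f;1,m)\}.
\]
\begin{theorem}\label{thm:power}
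Suppose that $f\in\GEM(1,m)$ has at least two distinct roots, and that all
of its roots are $m$-cyclotomic. Let
\[
\sigma<\tfrac14-\tfrac18e^{-1/4}=0.1526\ldots.
\]
Then $E(X)>X^\sigma$ for all sufficiently large $X$.
\end{theorem}
\noindent
This applies to every $\Phi_m(cx)\in\GEM(1,m)$ with $m\ge3$. The exponent
comes from what is classically known about the prime factors of shifted
primes, and it can be more than doubled given better information.
\begin{theorem}\label{thm:third}
Let $f$ be as in Theorem~\ref{thm:power}. Assume that for each fixed
$\varepsilon>0$,
\begin{equation}\label{eq:shifted}
\#\bigl\{\lambda\le X\text{ prime}:\lambda\equiv1\ (\mathrm{mod}\ m),\
\lambda-1\text{ has a prime factor in }(X^{2/3},X^{2/3+\varepsilon}]\bigr\}
=X^{1-o(1)}.
\end{equation}
Then for every $\sigma<\frac13$ we have $E(X)>X^\sigma$ for all sufficiently
large $X$.
\end{theorem}
\noindent
For every $m$, \eqref{eq:shifted} follows from the Elliott--Halberstam
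conjecture. For $m\le2$ it follows from the recent preprint \cite{OpenAIPD},
which shows in particular that the largest prime factor of $\lambda-1$ obeys
Dickman's law.

Since \cite{BS} appeared, OpenAI \cite{OpenAIQRH} has announced the
zero-free half-plane $\Re(s)>\frac78$ for Dirichlet $L$-functions.
Preprints of Cureton and Thorner (see the account in \cite{Liu}) and of Liu
\cite{Liu} give zero-free half-planes for all Dedekind zeta functions, the
latter with abscissa $0.87488\ldots$.\footnote{A proof of ERH itself is
claimed in arXiv:2612.21460. We have not verified it, and we continue to treat
ERH as a hypothesis.} Any such half-plane can stand in for ERH here. For
comparison we record what it gives, by a routine extension of Booker's
observation.
\begin{proposition}\label{prop:halfplane}
Let $\frac12\le\Theta<1$, and assume that no Dedekind zeta function vanishes
for $\Re(s)>\Theta$. If $f\in\GEM(1,m)$ has an $m$-cyclotomic root then
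$E(X)\gg X^{1-\Theta}/\log X$ for large $X$.
\end{proposition}
\noindent
With the abscissa of \cite{Liu} the exponent is $0.1251\ldots$, which is
smaller than that of Theorem~\ref{thm:power}. The proofs of
Theorems~\ref{thm:infinite}--\ref{thm:third} use none of these preprints.

We do not prove Conjecture~\ref{conj} in full. For $a=1$ and $m\ge3$, we need
Hypothesis~H to exclude polynomials with no $m$-cyclotomic root. For
$a\not\equiv1\pmod m$ we have no result, because the values of $f$ then have
prime factors $\equiv1\pmod m$ whose size the construction does not
limit. Our exponents also fall short of the value $\frac12$ implied by ERH.

As in \cite{Booker,BS}, we start from the observation that a prime which
appears late in the sequence comes from a value of $f$ with few prime factors,
and so yields a multiplicative relation modulo all earlier terms. Those papers
refute a single such relation by finding a small non-residue. We instead use
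many relations at once. Together they confine the late primes to a small
subgroup modulo $Q$th powers, for a suitable $Q$, and the larger sieve shows
that this is impossible.

\subsection{Outline}
\begin{itemize}
\item Section~\ref{sec:unconditional} states the larger sieve in the form that
we need, together with three estimates for primes.
\item Section~\ref{sec:conditional} contains the two lemmas that rest on
hypotheses. They are used only for Theorem~\ref{thm:H} and
Proposition~\ref{prop:halfplane}.
\item Section~\ref{sec:diophantine} collects two facts about values of
polynomials, from the methods of Baker and Siegel.
\item Section~\ref{sec:proof} proves the results stated above.
\end{itemize}
The letters $p,q,\ell,\lambda$ denote primes unless we say otherwise. For a
set $U$ of primes, a \emph{$U$-unit} is a non-zero rational number whose
valuation vanishes at every prime outside $U$.

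\section{Unconditional analytic estimates}\label{sec:unconditional}
For a finite set $\cP$ of primes and $Q\in\N$, define
\[
\Gamma(\cP,Q)=\prod_{\lambda\in\cP}\F_\lambda^\times/(\F_\lambda^\times)^Q,
\qquad
Y(\cP,Q)=\sum_{\lambda\in\cP}\frac{(\lambda-1,Q)}{\lambda-1}\log\lambda.
\]
The first lemma is an instance of Gallagher's larger sieve \cite{Gallagher},
and the proof is his.

\begin{lemma}\label{lem:sieve}
Let $\cP$ be a set of primes not exceeding $X$, let $H\ge0$, and let $\cA$ be
a set of positive integers not exceeding $e^H$, none divisible by a prime of
$\cP$. If $Y(\cP,Q)\ge H+1$ then the image of $\cA$ in $\Gamma(\cP,Q)$ has at
least $|\cA|/(2X)$ elements.
\end{lemma}
\begin{proof}
Consider a fibre, of size $N\ge1$. Modulo $\lambda\in\cP$ it occupies at most
$\nu_\lambda=(\lambda-1)/(\lambda-1,Q)$ classes. By Cauchy's inequality, at
least $N^2/\nu_\lambda-N$ ordered pairs of distinct elements of the fibre are
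congruent modulo $\lambda$. Multiply by $\log\lambda$ and sum over $\cP$. Each
pair contributes at most $H$ in total, so
\[
N^2Y(\cP,Q)-N\sum_{\lambda\in\cP}\log\lambda\le N^2H.
\]
Hence $N\le\sum_{\lambda\le X}\log\lambda\le2X$.
\end{proof}

We have two ways of making $Y(\cP,Q)$ large. The first takes $Q$ with many
small prime factors, as in the work of Prachar \cite{Prachar} and of Adleman,
Pomerance and Rumely \cite{APR} on divisors of the form $\lambda-1$.

\begin{lemma}\label{lem:manydivisors}
Fix a finite set $T$ of primes. Let $w\in\N$ be sufficiently large, put
$X=\exp(w^{3/2})$, and let $\cP$ be the set of primes $\le X$ outside $T$.
Then there is a product $Q$ of $w$ distinct primes outside $T$, each
$O_T(w\log w)$, such that $Y(\cP,Q)\ge2^w/3$.
\end{lemma}
\begin{proof}
We use the following consequence of \cite[Theorem~2.1]{AGP}. There is an
absolute constant $D_0\in\N$ such that, for every large $X$, there are at most
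$D_0$ exceptional integers, all greater than $1$, with
\[
\pi(X;d,1)\ge\frac{\pi(X)}{2\varphi(d)}
\]
for each $d\le X^{1/3}$ that is not a multiple of an exceptional integer.

Take the first $w+D_0$ primes outside $T$. For each exceptional integer that
divides their product, discard one of its prime factors, and let $Q$ be the
product of $w$ of the primes that remain. No exceptional integer divides $Q$,
and $\log Q\ll_T w\log w$, so $Q\le X^{1/3}$. Since
$(\lambda-1,Q)=\sum_{d\mid(\lambda-1,Q)}\varphi(d)$ and $(\log x)/(x-1)$ is
decreasing, for large $w$ we have
\[
Y(\cP,Q)\ge\frac{\log X}{X}\sum_{d\mid Q}\varphi(d)\bigl(\pi(X;d,1)-|T|\bigr)
\ge\frac{2^w}{3}.\qedhere
\]
\end{proof}

The second way uses large primes, and relies on the next lemma. Its proof adapts
the Chebyshev-type argument by which Goldfeld \cite{Goldfeld} and Motohashi
\cite{Motohashi} found shifted primes with one large prime factor.

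\begin{lemma}\label{lem:twoprimes}
Fix $m\in\N$ and $b$ with $\frac14<b<\frac12-\frac14e^{-1/4}$. For large $X$,
there are $\gg X/\log^2X$ primes $\lambda\le X$ such that
$\lambda\equiv1\pmod m$ and $\lambda-1$ has two distinct prime factors
exceeding $X^b$.
\end{lemma}
\begin{proof}
Put $y=X^b$, let $\ell$ range over the primes in $(y,2y]$, and set
$R=\sum_\ell1/\varphi(m\ell)\asymp1/\log X$. By the Bombieri--Vinogradov
theorem \cite[Theorem~17.1]{IK}, there are $(1+o(1))RX/\log X$ pairs
$(\ell,\lambda)$ with $\lambda\le X$ and $\lambda\equiv1\pmod{m\ell}$.
Trivially, at most $RX/\log^2X$ of them have $\lambda\le X/\log^2X$. Therefore
\begin{equation}\label{eq:chebyshev}
\sum_\ell\sum_{n\ge1}\Lambda(n)\pi(X;m\ell n,1)
=\sum_{(\ell,\lambda)}\log\frac{\lambda-1}{m\ell}=(1-b+o(1))RX.
\end{equation}
Fix a small $\eta>0$ and put $z=X^{1/2-b-\eta}<y$. We bound three parts of the
left-hand side, using $\varphi(m\ell n)\ge\varphi(m\ell)\varphi(n)$ and
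$\sum_{n\le v}\Lambda(n)/\varphi(n)=\log v+O(1)$.
\begin{itemize}
\item For $n\le z$ the moduli $m\ell n$ are distinct and at most
$2mX^{1/2-\eta}$. By Bombieri--Vinogradov, these terms contribute at most
$(\frac12-b-\eta+o(1))RX$.
\item For $z<n\le2y$ we apply the Brun--Titchmarsh inequality \cite{MV},
$\pi(X;k,1)\le2X/(\varphi(k)\log(X/k))$ for $k<X$. These terms contribute at
most
\[
2RX\sum_{z<n\le2y}\frac{\Lambda(n)}{\varphi(n)\log(X/(2myn))}
=\left(2\log\frac{1/2+\eta}{1-2b}+o(1)\right)RX.
\]
\item The proper prime powers $n>2y$ contribute $o(RX)$, by the trivial bound
$\pi(X;k,1)\le X/k$.
\end{itemize}
Hence the primes $n>2y$ contribute at least
\[
\left(\frac12+\eta-2\log\frac{1/2+\eta}{1-2b}+o(1)\right)RX
\]
to \eqref{eq:chebyshev}. Since $1-2b>\frac12e^{-1/4}$, this is $\gg RX$ when
$\eta$ is small enough. Each $\lambda$ counted here has the required form. It
belongs to at most three pairs, because $\ell>X^{1/4}$, so it contributes at
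most $3\log X$. The lemma follows.
\end{proof}

Finally we need a weak bound for the least prime modulo which a given number
is not an $\ell$th power. For a Galois extension $L/\Q$ of degree $n$ and
absolute discriminant $\Delta_L$, we have \cite[Proposition~6]{Serre}
\begin{equation}\label{eq:disc}
\log\Delta_L\le n\log n+n\sum_{q\mid\Delta_L}\log q.
\end{equation}

\begin{lemma}\label{lem:kummer}
Let $\ell$ be an odd prime, let $U$ be a finite set of primes containing $2$,
and let $D$ be their product. Let $\gamma$ be a $U$-unit that is not an
$\ell$th power in $\Q$. Then there is a prime $\lambda\notin U$ such that
$\gamma$ is not an $\ell$th power modulo $\lambda$ and
$\log\lambda\ll\ell^2\log(\ell D)$. The implied constant is absolute.
\end{lemma}
\begin{proof}
The field $L=\Q(\zeta_\ell,\sqrt[\ell]{\gamma},\sqrt D)$ is Galois of degree
at most $2\ell^2$, and its ramified primes are exactly those of
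$U\cup\{\ell\}$. Thus $\log\Delta_L\ll\ell^2\log(\ell D)$ by \eqref{eq:disc}.
The polynomial $x^\ell-\gamma$ is irreducible over $\Q$, so some automorphism
of $L$ permutes its roots in an $\ell$-cycle. By the theorem of Lagarias,
Montgomery and Odlyzko \cite[Theorem~1.1]{LMO}, every conjugacy class of the
Galois group is the Frobenius class of an unramified prime
$\lambda\le2\Delta_L^{A_0}$, with $A_0$ absolute. Take the class of our
automorphism. Then $\lambda\notin U\cup\{\ell\}$, and $x^\ell-\gamma$ is
separable modulo $\lambda$ and has no root in $\F_\lambda$.
\end{proof}

\section{Conditional results}\label{sec:conditional}
\begin{lemma}\label{lem:halfplane}
Assume the hypothesis on $\Theta$ in Proposition~\ref{prop:halfplane}. Fix
$m\in\N$ and an odd prime $\ell$, and let $X$ be large. Let $U$ be a non-empty
set of primes $\le X$, and let $\gamma$ be a $U$-unit that is not an $\ell$th
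power in $\Q$. If $\gamma\equiv1\pmod\lambda$ for all primes $\lambda\le X$
outside $U$ with $\lambda\equiv1\pmod m$, then
$|U|\gg_{m,\ell}X^{1-\Theta}/\log X$.
\end{lemma}
\begin{proof}
A root of $x^\ell-\gamma$ generates a non-normal field, so it does not lie in
$\Q(\zeta_{m\ell})$. Hence $L=\Q(\zeta_{m\ell},\sqrt[\ell]{\gamma})$ has degree
$\ell\varphi(m\ell)$, and $\log\Delta_L\ll|U|\log X$ by \eqref{eq:disc}.
Fix a smooth function $\psi\ge0$ supported in $[\frac12,1]$ with $\int\psi=1$.
The explicit formula and the standard bound for the number of zeros in a strip
of unit height \cite[Theorem~5.11 and Proposition~5.7]{IK} give
\[
\sum_{\pp\subset\mathcal{O}_L}\sum_{k\ge1}\psi(N\pp^k/X)\log N\pp
=X+O\bigl(X^\Theta|U|\log X\bigr).
\]
Every prime $\lambda\le X$ outside $U$ with $\lambda\equiv1\pmod{m\ell}$ splits
completely in $L$. By the prime number theorem for progressions, the left-hand
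side is therefore at least $(\ell+o(1))X-O(|U|\log X)$. As $\ell>1$, the lemma
follows.
\end{proof}

Hypothesis H asserts that if $F_1,\ldots,F_k\in\Z[z]$ are irreducible with
positive leading coefficients, and no prime divides every value of
$F_1\cdots F_k$, then there are infinitely many $z\in\N$ for which all of the
$F_i(z)$ are prime. Its use to classify Euclidean proofs is due to Pollack
\cite{Pollack}, and the next lemma is in the same spirit.

\begin{lemma}\label{lem:H}
Assume Hypothesis H. Let $f\in\Z[x]$ be non-constant with $f(0)\ne0$ and with
no $m$-cyclotomic root. Then there is a positive integer
$n\equiv1\pmod{mf(0)}$ such that every prime factor $p\equiv1\pmod m$ of $f(n)$
divides $f(0)$.
\end{lemma}
\begin{proof}
Necessarily $m\ge3$. Let $h_1,\ldots,h_k$ be the distinct primitive irreducible
factors of $f$, with positive leading coefficients, and put $h=h_1\cdots h_k$.
Let $U$ consist of the primes $\le\deg f$ and the primes that divide $mf(0)$,
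the discriminant of $h$, or its leading coefficient. Let $D$ be their product.
Choose a large $n_0\equiv1\pmod{mf(0)}$ divisible by each prime of $U$ that
does not divide $mf(0)$. Those primes do not divide $f(n_0)$, so
$h_i(n_0)=D_ic_i$ with positive integers $D_i,c_i$, where $D_i$ is composed of
primes dividing $mf(0)$ and $(c_i,D)=1$. Put $M=m|f(0)|DD_1\cdots D_k$. Then
\[
n\equiv n_0\ (\mathrm{mod}\ M)\implies h_i(n)/D_i\equiv c_i\pmod{mD}.
\]

Let $K_i$ be the field generated by a root of $h_i$. Since
$\zeta_m\notin K_i$, the Chebotarev density theorem gives infinitely many
degree $1$ primes of $K_i$ that do not split completely in $K_i(\zeta_m)$.
So $h_i$ has a root modulo infinitely many primes $q\not\equiv1\pmod m$. If
$c_i\equiv1\pmod m$, let $q_i$ be such a prime outside $U$, choosing distinct
primes for distinct $i$. Otherwise put $q_i=1$. As $h$ is separable modulo
each prime $q_i$, there is a positive $n_1\equiv n_0\pmod M$ such that each
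prime $q_i$ divides $h_i(n_1)$ exactly once and divides no other $h_j(n_1)$. Set
\[
M'=M(q_1\cdots q_k)^2,\qquad F_i(z)=\frac{h_i(n_1+M'z)}{D_iq_i}\in\Z[z].
\]
Each $F_i(0)$ is coprime to $M'$. Modulo a prime $p\nmid M'$, the polynomial
$F_1\cdots F_k$ is non-zero and has degree less than $p$. So this product has
no fixed prime divisor, and Hypothesis H gives $z\in\N$ with every $F_i(z)$
prime. From $q_iF_i(z)\equiv c_i\pmod m$ we get $F_i(z)\not\equiv1\pmod m$.
With $n=n_1+M'z$, every prime factor of $f(n)$ divides $mf(0)$ or is one of the
$q_i$ or $F_i(z)$, so $n$ is as required.
\end{proof}

\section{Results on Diophantine equations}\label{sec:diophantine}
Let $\hgt$ denote the absolute logarithmic height. We use the following form of
Matveev's theorem \cite{Matveev}; see \cite[Theorem~9.4]{BMS}. Let
$\alpha_1,\ldots,\alpha_k$ be non-zero elements of a number field $K\subset\C$,
and let $b_1,\ldots,b_k$ be integers of absolute value at most $B$, where
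$B\ge3$. If $\prod_i\alpha_i^{b_i}\ne1$ then
\begin{equation}\label{eq:matveev}
\log\Bigl|\prod_{i=1}^k\alpha_i^{b_i}-1\Bigr|
\ge-C_0^k(\log B)\prod_{i=1}^k\max\{1,\hgt(\alpha_i)\},
\end{equation}
where $C_0$ is effectively computable in terms of $[K:\Q]$.

Results like the next lemma go back to Shorey and Tijdeman \cite{ST}. We
include a proof because the dependence on $r$ matters to us.

\begin{lemma}\label{lem:baker}
Let $g\in\Z[x]$ have degree at least $2$ and no repeated roots. Let $u\in\N$
and $X\ge16$. If $g(u)$ is non-zero and has at most $r$ distinct prime factors,
all $\le X$, then
\[
\log\log(u+2)\ll_g(r+1)\log\log X,
\]
with an effective constant.
\end{lemma}
\begin{proof}
We may suppose that $u$ is large in terms of $g$. Let $K\subset\C$ be the
splitting field of $g$, and let $\kappa$ be its class number. Take distinct
roots $\theta,\theta'$ and put $\beta=(u-\theta)/(u-\theta')$. Then
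\begin{equation}\label{eq:close}
0<|\beta^\kappa-1|\ll1/u.
\end{equation}
If $a_0$ is the leading coefficient of $g$, the algebraic integers
$a_0(u-\theta)$ and $a_0(u-\theta')$ divide $a_0^{\deg g-1}g(u)$. Hence
$(\beta)=\prod_{i=1}^n\pp_i^{b_i}$ for prime ideals $\pp_i$ of $K$, with
\[
n\ll r+1,\qquad\log N\pp_i\ll\log X,\qquad
\sum_i|b_i|\log N\pp_i\ll\log u.
\]
By Dirichlet's unit theorem, $\pp_i^\kappa$ has a generator $\pi_i$ with
$\hgt(\pi_i)\ll\log N\pp_i$. Then $\beta^\kappa\prod_i\pi_i^{-b_i}$ is a unit of
height $O(\log u)$, so it is a product of fixed generators of the unit group
with exponents $O(\log u)$. Thus $\beta^\kappa$ is a product of powers of
$O(r+1)$ numbers of height $O(\log X)$, with exponents $O(\log u)$. Comparing
\eqref{eq:matveev} with \eqref{eq:close}, we obtain
\[
\log u\le(C_1\log X)^{C_1(r+1)}\log\log u
\]
for an effective $C_1=C_1(g)$. The lemma follows on taking logarithms.
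\end{proof}

\begin{lemma}\label{lem:siegel}
Let $g$ be as in Lemma~\ref{lem:baker}, with $g(0)\ne0$, and let $\ell$ be an
odd prime. Then $g(u)/g(0)$ is an $\ell$th power in $\Q$ for only finitely many
$u\in\Z$.
\end{lemma}
\begin{proof}
Each such $u$ gives an integral point on the curve $v^\ell=g(0)^{\ell-1}g(u)$.
This curve has positive genus, so Siegel's theorem \cite{Siegel} applies.
\end{proof}

\section{Proof of main results}\label{sec:proof}
Fix $f\in\GEM(1,m)$ with an $m$-cyclotomic root. Implied constants may depend
on $f$ and $m$. A \emph{term} is a term of $\GEM_2(f;1,m)$, and an
\emph{omitted prime} is a prime $\equiv1\pmod m$ that is not a term. We say
that $\lambda$ \emph{precedes} a term $p$ if $\lambda$ is a term occurring
strictly earlier than $p$.

Let $g$ be the product of the distinct primitive irreducible factors of $f$
whose roots are $m$-cyclotomic. Then $g\mid f$ in $\Z[x]$, and
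$\deg g\ge\varphi(m)$. For a term $p$, let $u_p$ be the product of the terms
preceding $p$, and put
\[
\gamma_p=g(u_p)/g(0),\qquad e_p=v_p(\gamma_p).
\]

\begin{lemma}\label{lem:relations}
There is a finite set $S$ of primes, containing those that divide $2mf(0)$,
such that the following hold for every term $p$.
\begin{itemize}
\item[(i)] If $\lambda$ precedes $p$ then $\gamma_p\equiv1\pmod\lambda$.
\item[(ii)] If $q\notin S$ divides $g(u_p)$ then $q\equiv1\pmod m$, $q\le p$,
and $q$ does not precede $p$.
\item[(iii)] If all roots of $f$ are $m$-cyclotomic then $e_p\ge1$.
\item[(iv)] If $\deg g=1$ and $\ell\notin S$ precedes $p$ then $\gamma_p$ is not
an $\ell$th power in $\Q$.
\end{itemize}
\end{lemma}
\begin{proof}
For each irreducible factor $h$ of $g$, with root $\theta$, write
$\zeta_m=A(\theta)$ with $A\in\Q[x]$. Then $\Phi_m(A(x))=h(x)B(x)$ for some
$B\in\Q[x]$. Let $S$ consist of the primes dividing $2mf(0)$, the leading
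coefficient of $g$, or a denominator in one of these polynomials $A$ and $B$.

Part (i) holds because $\lambda\mid u_p$ and $\lambda\nmid g(0)$. In (ii),
$\Phi_m$ has a root modulo $q$ and $q\nmid m$, so $q\equiv1\pmod m$. Since $q$
divides $f(u_p)$ but not $f(0)$, we have $q\le p$, and by (i) $q$ does not
precede $p$. In (iii), $f$ divides $f(0)g^k$ in $\Z[x]$ for some $k$, so $p$
divides $g(u_p)$ but not $g(0)$.

For (iv) we argue as in \cite{Booker,BS}. We have $\gamma_p-1=g'(0)u_p/g(0)$,
which has $\ell$-adic valuation exactly $1$. On the other hand, an $\ell$th
power that is $\equiv1\pmod\ell$ is $\equiv1\pmod{\ell^2}$.
\end{proof}

\begin{lemma}\label{lem:index}
Let $T$ be a finite set of primes, and let $r_1,\ldots,r_t$ be distinct terms
such that $\gamma_{r_j}$ is a $(T\cup\{r_1,\ldots,r_j\})$-unit for each $j$.
Let $\cP$ be a set of terms outside $T$, each of which precedes every $r_j$.
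Then for any $Q\in\N$, the images of $r_1,\ldots,r_t$ generate a subgroup of
$\Gamma(\cP,Q)$ of order at most
\[
Q^{|T|+1}\prod_{j=1}^t(e_{r_j},Q).
\]
\end{lemma}
\begin{proof}
Let $G_j$ be generated by the images of $-1$, the primes of $T$, and
$r_1,\ldots,r_j$. Since $Q$ annihilates $\Gamma(\cP,Q)$, we have
$|G_0|\le Q^{|T|+1}$. By Lemma~\ref{lem:relations}(i) the image of
$\gamma_{r_j}$ is trivial, so the image of $r_j^{e_{r_j}}$ lies in $G_{j-1}$.
Hence $[G_j:G_{j-1}]$ divides $(e_{r_j},Q)$.
\end{proof}

\begin{lemma}\label{lem:time}
Suppose that $\deg g\ge2$ and that $X\ge\max(S\cup\{16\})$. Then every term
$p\le X$ satisfies
\[
\log\log(u_p+2)\ll(E(X)+1)\log\log X,
\]
with an effective constant.
\end{lemma}
\begin{proof}
It suffices to treat the term $p\le X$ that occurs last. By
Lemma~\ref{lem:relations}(ii), each prime factor of $g(u_p)$ lies in $S$, is an
omitted prime $\le X$, or equals $p$. Now apply Lemma~\ref{lem:baker}.
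\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Suppose first that $\deg g\ge2$. If $E(X)$ were bounded, then for large $X$ the
last term $p\le X$ would be preceded by $\gg X/\log X$ terms. This gives
$\log\log u_p\gg\log X$, contrary to Lemma~\ref{lem:time}. Moreover, since
$E(X)\le X$ and $u_{p_n}\ge2^{n-1}$, the same lemma gives a computable bound for
the index $n$ of any term $p_n\le X$. So the set of terms is recursive.

Now let $\deg g=1$, so that $m\le2$, and suppose that only finitely many primes
are omitted. Let $T$ be the union of $S$ and the set of omitted primes. Every
prime outside $T$ is then a term. Call a prime $p\notin T$ a \emph{record} if
all smaller primes outside $T$ precede it. By Lemma~\ref{lem:relations}(ii),
$\gamma_p$ is a $(T\cup\{p\})$-unit for every record $p$.

Among the primes outside $T$ below a given bound, the one that occurs last is a
record. It follows that there are infinitely many records. It also follows that
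if $p<p'$ are consecutive records, then every prime $\lambda<p'$ outside
$T\cup\{p\}$ precedes $p$. Indeed, the last to occur among the primes below $p'$
outside $T$ is a record $\le p$ that does not precede $p$, so it equals $p$.

We claim that there is a constant $A\ge2$ such that, for every sufficiently
large record $p$,
\begin{align}
&\text{the next record $p'$ satisfies }\log p'\le A\log p,\label{eq:gap}\\
&\ell\nmid e_p\text{ for every prime }\ell\le(\log p)^{1/3}
\text{ outside }T.\label{eq:coprime}
\end{align}
For \eqref{eq:gap}, fix a prime $\ell_0\notin T$. If $p>\ell_0$ then $\gamma_p$
is not an $\ell_0$th power, by Lemma~\ref{lem:relations}(iv).
Lemma~\ref{lem:kummer} with $U=T\cup\{p\}$ gives a prime $\lambda\notin U$ with
$\log\lambda\ll\log p$ and $\gamma_p\not\equiv1\pmod\lambda$. This $\lambda$
does not precede $p$, so $p'\le\lambda$.

For \eqref{eq:coprime}, suppose that $\ell\mid e_p$. By
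Lemma~\ref{lem:relations}(iv), the $T$-unit $\gamma_pp^{-e_p}$ is not an
$\ell$th power in $\Q$. By Lemma~\ref{lem:relations}(i), it is an $\ell$th power
modulo every prime $\lambda<p$ outside $T$. Lemma~\ref{lem:kummer} with $U=T$
then gives $\log p\ll\ell^2\log\ell$, which is false for large $p$.

Let $w$ be large, and take $X=\exp(w^{3/2})$, $\cP$ and $Q$ from
Lemma~\ref{lem:manydivisors}. By \eqref{eq:gap}, every interval $[V,AV)$ with
$V$ large contains the logarithm of a record. So we can choose $t\asymp w$
distinct records $r_1,\ldots,r_t$ with
\[
2^{w/4}\le\log r_j\le2^{w/2}.
\]
They exceed $X$, so every element of $\cP$ precedes each of them. The prime
factors of $Q$ are $O(w\log w)$, so $(e_{r_j},Q)=1$ by \eqref{eq:coprime}.
By Lemma~\ref{lem:index}, the set
\[
\cA=\bigl\{r_1^{a_1}\cdots r_t^{a_t}:a_j\in\Z,\ 0\le a_j\le2^{w/4}\bigr\}
\]
has at most $Q^{|T|+1}$ images in $\Gamma(\cP,Q)$. Its elements are at most
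$e^H$ with $H=2^{3w/4}t$, and $Y(\cP,Q)\ge2^w/3\ge H+1$. Therefore
Lemma~\ref{lem:sieve} yields
\[
2^{tw/4}\le|\cA|\le2XQ^{|T|+1}.
\]
Taking logarithms gives $w^2\ll w^{3/2}$, which is false for large $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
If $f\in\GEM(1,m)$ had no $m$-cyclotomic root, the integer $n$ from
Lemma~\ref{lem:H} would violate the definition of $\GEM(1,m)$. The second
assertion now follows from Theorem~\ref{thm:infinite}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:power} and \ref{thm:third}]
We may assume that $0<\sigma<\frac13$. Suppose that $E(X)\le X^\sigma$ for some
large $X$. Let $T$ be the union of $S$ and the set of omitted primes $\le X$, so
that $|T|+1\le2X^\sigma$. For a positive integer $t\le X^{2/3}$ to be chosen
below, let $r_1,\ldots,r_t$ be the last $t$ terms $\le X$ to occur, listed in
reverse order of occurrence. Let $\cP$ be the set of the other terms $\le X$
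outside $S$. Thus $\cP$ contains all but $O(X^{2/3})$ of the primes
$\equiv1\pmod m$ up to $X$. By Lemma~\ref{lem:relations}(ii), the hypotheses of
Lemma~\ref{lem:index} hold for $\cP$ and for each of its subsets.

Put $\tau=X^\sigma\log X$. We have $1\le e_{r_j}\ll\log(u_{r_j}+2)$ by
Lemma~\ref{lem:relations}(iii), so Lemma~\ref{lem:time} gives
$\log e_{r_j}\le\tau$. For a prime $\ell$, define
\[
k(\ell)=\#\{j\le t:\ell\mid e_{r_j}\},\qquad
\cost(\ell)=\bigl(2X^\sigma+k(\ell)\bigr)\log\ell.
\]
Then
\begin{equation}\label{eq:budget}
\sum_\ell k(\ell)\log\ell\le\sum_{j=1}^t\log e_{r_j}\le t\tau.
\end{equation}
If $B\ge4\tau$ and $\ell\le X$, then $\cost(\ell)>B$ forces
$k(\ell)\log\ell>B/2$. Hence
\begin{equation}\label{eq:expensive}
\#\{\ell\le X:\cost(\ell)>B\}\le2t\tau/B\qquad\text{for }B\ge4\tau.
\end{equation}
By Lemma~\ref{lem:index}, for squarefree $Q$ and any $\cP_0\subseteq\cP$,
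\begin{equation}\label{eq:order}
\bigl|\langle r_1,\ldots,r_t\rangle\bigr|\le e^{Z(Q)}
\quad\text{in }\Gamma(\cP_0,Q),\qquad
\text{where }Z(Q)=\sum_{\ell\mid Q}\cost(\ell).
\end{equation}

\emph{Theorem~\ref{thm:power}.}
Fix $b>2\sigma$ in the range allowed by Lemma~\ref{lem:twoprimes}, and set
\[
\delta=\tfrac{b}{2}-\sigma,\qquad y=X^b,\qquad W=X^{b/2},\qquad
t=\lfloor X^{b-\delta/2}\rfloor.
\]
Form a random squarefree integer $Q$ by including each prime $\ell\in(y,X]$ as
a factor independently with probability $W/\ell$. By \eqref{eq:budget},
\begin{equation}\label{eq:mean}
\EE Z(Q)\le2X^\sigma W\sum_{\ell\le X}\frac{\log\ell}{\ell}+\frac{Wt\tau}{y}
\ll X^{b-\delta}\log X+tX^{-\delta}\log X=o(t).
\end{equation}
Call $\ell$ \emph{cheap} if $\cost(\ell)\le t/10$. By \eqref{eq:expensive}, at
most $20\tau$ primes in $(y,X]$ fail to be cheap, and they divide $\lambda-1$
for at most $20\tau X/y$ primes $\lambda\le X$. So by
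Lemma~\ref{lem:twoprimes}, there are $\gg X/\log^2X$ primes $\lambda\in\cP$ for
which $\lambda-1$ has two distinct cheap prime factors $\ell_1,\ell_2>y$.

Fix one such $\lambda$. The event $\ell_1\ell_2\mid Q$ has probability
$W^2/(\ell_1\ell_2)$. Independently of this event, the prime factors of $Q$ other
than $\ell_1,\ell_2$ have total cost at most $3t/10$ with probability at least
$\frac12$, by \eqref{eq:mean} and Markov's inequality. When both events occur,
$Z(Q)\le t/2$ and $(\lambda-1,Q)\ge\ell_1\ell_2$. Thus
\[
\EE\bigl[(\lambda-1,Q)\mathbf{1}_{Z(Q)\le t/2}\bigr]\ge\tfrac12W^2.
\]
Multiplying by $(\log\lambda)/(\lambda-1)\ge1/X$ and summing over these
$\lambda$, we get
\[
\EE\bigl[Y(\cP,Q)\mathbf{1}_{Z(Q)\le t/2}\bigr]\gg\frac{X^b}{\log^2X}.
\]
Consequently some $Q$ satisfies both $Z(Q)\le t/2$ and
$Y(\cP,Q)\ge t\log X+1$.

Apply Lemma~\ref{lem:sieve} with $H=t\log X$ to the $2^t$ positive divisors of
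$r_1\cdots r_t$. Together with \eqref{eq:order}, it gives $2^t\le2Xe^{t/2}$.
Since $\log2>\frac12$ and $t$ grows like a power of $X$, this is a
contradiction.

\emph{Theorem~\ref{thm:third}.}
Fix $\varepsilon>0$ with $\sigma\le\frac13-5\varepsilon$, and now set
\[
t=\lfloor X^{2/3}\rfloor,\qquad n=\lfloor X^{1/3-2\varepsilon}\rfloor.
\]
By \eqref{eq:expensive}, only $O(X^{2/3-3\varepsilon}\log X)$ primes
$\ell\in(X^{2/3},X]$ have $\cost(\ell)>n$. They divide $\lambda-1$ for
$O(X^{1-3\varepsilon}\log X)$ primes $\lambda\le X$. From the set in
\eqref{eq:shifted}, remove these $\lambda$, those outside $\cP$, and those not
exceeding $X^{1-\varepsilon}$. There remain $X^{1-o(1)}$ primes. By the
pigeonhole principle, some prime $\ell\in(X^{2/3},X^{2/3+\varepsilon}]$ with
$\cost(\ell)\le n$ divides $\lambda-1$ for at least
$X^{1/3-\varepsilon-o(1)}\ge n$ of them.

Let $\cP_0$ consist of $n$ of these $\lambda$, and let $M>X^{(1-\varepsilon)n}$
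be their product. The kernel of $(\Z/M\Z)^\times\to\Gamma(\cP_0,\ell)$ has order
$\prod_{\lambda\in\cP_0}\frac{\lambda-1}{\ell}\le X^{n/3}$. By
\eqref{eq:order}, the $r_j$ therefore generate a subgroup of $(\Z/M\Z)^\times$
of order at most $e^nX^{n/3}$. On the other hand, with
$n'=\lfloor(1-\varepsilon)n\rfloor$, the products of $n'$ distinct $r_j$ are
less than $M$, so they are pairwise incongruent modulo $M$. Hence
\[
(t/n)^{n'}\le\binom{t}{n'}\le e^nX^{n/3}.
\]
Taking logarithms and dividing by $n\log X$, we find that
$(1-\varepsilon)(\frac13+2\varepsilon)\le\frac13+o(1)$. As
$0<\varepsilon<\frac1{15}$, this is false for large $X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:halfplane}]
Fix a term $\ell\notin S$. Let $X$ be large, and let $p$ be the last term
$\le X$ to occur. Then $\ell$ precedes $p$, and $u_p\to\infty$ with $X$. So
$\gamma_p$ is not an $\ell$th power, by Lemma~\ref{lem:relations}(iv) if
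$\deg g=1$ and by Lemma~\ref{lem:siegel} otherwise. Let $U$ consist of $p$, the
primes of $S$, and the omitted primes $\le X$. By
Lemma~\ref{lem:relations}(i) and (ii), Lemma~\ref{lem:halfplane} applies to
$\gamma_p$ and $U$. It gives $E(X)+|S|+1\gg X^{1-\Theta}/\log X$.
\end{proof}

\end{document}
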